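\documentclass[11pt]{article}
\usepackage{xspace,amsmath,amssymb,fullpage,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\BIP}{\textsf{BIP2}\xspace}
\newcommand{\VC}{\textsf{Vertex Cover}\xspace}
\newcommand{\VCLP}{\textsf{Vertex Cover Above LP}\xspace}
\newcommand{\OCT}{\textsf{Odd Cycle Transversal}\xspace}
\newcommand{\ASAT}{\textsf{Almost 2-SAT}\xspace}
\newcommand{\opt}{\mathbf{opt}}
\newcommand{\lp}{\mathbf{lp}}
\newcommand{\gap}{\mathbf{gap}}
\newcommand{\cost}{\mathbf{cost}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\calN}{\mathcal{N}}

\begin{document}
\title{Linear-Time FPT Algorithms at No Exponential Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For \VCLP, \ASAT and \OCT, a running time linear in the input size has so far required a worse dependence on the parameter $k$.
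These problems can be solved in $2.3146^k n^{O(1)}$ time, whereas the linear-time algorithms take $O(4^k(n+m))$ time, or $3^kk^{O(1)}(n+m)$ time for \OCT.

We remove this trade-off.
Any $f(k)n^{O(1)}$-time algorithm for unweighted \VCLP can be converted into one that runs in $k^{O(1)}(n+m+f(k))$ time, allows integer weights, and also solves the other two problems.
As in the algorithm of Iwata, Oka and Yoshida, a \VC instance comes with an optimal dual LP solution.
In particular, all three problems can be solved deterministically in $k^{O(1)}(n+m)+O(2.3147^k)$ time.
The exponential term no longer multiplies the input size.

The conversion is a linear-time polynomial Turing kernel that does not increase $k$.
It builds a relaxation of the input out of a few paths, whose number we bound by a dimension argument.
To solve the relaxation, we show that the terminal cuts of a union of few directed paths can be compressed to polynomial size in linear time.
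\end{abstract}

\section{Introduction}\label{sec:intro}
An \emph{FPT algorithm} solves instances of size $n$ with parameter $k$ in time $f(k)n^{O(1)}$.
Once a problem is known to have such an algorithm, there are two ways to make it faster: reducing $f$, and making the dependence on the input size linear.
The two goals are usually reached by different algorithms, because the reduction rules behind a small $f$ are too slow to run at every node of a search tree.
We show that, for a central family of problems, the second goal can be reached without giving up the first.

We first recall the problems and what is known about them.
Below, $n$ and $m$ count vertices and edges, or variables and clauses.

In \OCT, we are asked to make a graph bipartite by deleting at most $k$ vertices.
The first FPT algorithm is due to Reed, Smith and Vetta~\cite{RSV}.
In \ASAT, we look for an assignment that violates at most $k$ clauses of a 2-CNF.
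The first FPT algorithm is due to Razgon and O'Sullivan~\cite{RO}.

Both problems reduce, with the same parameter, to \VCLP.
For a graph $G$ with non-negative integer vertex weights, let $\gap(G)=\opt(G)-\lp(G)$ be the difference between the minimum weight of a vertex cover and the value of its LP relaxation.
Given $G$ and a half-integer $k\ge 0$, the task is to output a minimum-weight vertex cover if $\gap(G)\le k$, and to report that $\gap(G)>k$ otherwise.
Lokshtanov~et~al.~\cite{LNRRS} solved the unweighted case in $2.3146^kn^{O(1)}$ time, which is the best published bound we know of for all three problems.

Iwata, Oka and Yoshida~\cite{IOY} solved \VCLP in $O(4^k(n+m))$ time, given half-integral optimal primal and dual LP solutions, and deduced the same bound for \ASAT and \OCT.
Independently, Ramanujan and Saurabh~\cite{RS} obtained $O(4^kk^4(n+m))$ for the latter two problems.
For \OCT, Kolay~et~al.~\cite{KMRS} later reached $3^kk^{O(1)}(n+m)$.
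In each of these bounds, the base exceeds $2.3146$ and the exponential factor multiplies the input size.

Our main result confines all exponential work to instances whose size is polynomial in $k$.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given a weighted graph, a half-integral optimal dual LP solution, and $k$, solves \VCLP using $k^{O(1)}(n+m)$ time and $k^{O(1)}$ calls to a solver for \VCLP.
Each call is on an unweighted graph with $k^{O(1)}$ vertices and has the same parameter $k$.
\end{theorem}

Since the parameter does not grow, every algorithm for the problem can be made to run in linear time.

\begin{corollary}\label{cor:transfer}
Suppose that unweighted \VCLP can be solved in $f(k)n^{O(1)}$ time.
Then \ASAT, \OCT, and weighted \VCLP with a given half-integral optimal dual solution can be solved in time
\[
k^{O(1)}\bigl(n+m+f(k)\bigr).
\]
\end{corollary}

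Substituting the algorithm of~\cite{LNRRS} gives the following.

\begin{corollary}\label{cor:concrete}
The problems of Corollary~\ref{cor:transfer} can be solved deterministically in time
\[
k^{O(1)}(n+m)+O(2.3147^k).
\]
\end{corollary}

This bound is $O(2.3147^k(n+m))$.
By distinguishing whether $k\le\log^2(n+m)$, we see that it is also $(n+m)\log^{O(1)}(n+m)+O(2.3147^k)$.
The same bounds hold for deciding whether an integer program in the class \BIP has gap at most $k$, given half-integral optimal primal and dual solutions.
Indeed, \cite[Theorem~1]{IOY} converts such an input in linear time into a \VC instance with the same gap, together with such solutions.
If the dual solution in Theorem~\ref{thm:main} is not supplied, one maximum flow computation finds it, in $(n+m)^{1+o(1)}$ time for polynomially bounded weights~\cite{vdB}.

The main tool is a compression result for directed cuts.
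The terms in it are defined in Section~\ref{sec:preliminaries}.
Ports are terminals of unit capacity, and every union of $p-1$ directed paths is $p$-balanced.

\begin{theorem}\label{thm:compress}
Given a $p$-balanced network with $b$ ports and $m$ edges, we can deterministically compute an equivalent network with $b^{O(1)}$ edges in $(pb)^{O(1)}(m+1)$ time.
\end{theorem}

Our results have two limitations.
The polynomials in $k$ have large degree, which we do not try to optimize.
Also, the calls in Theorem~\ref{thm:main} are adaptive, so the theorem gives a Turing kernel.
We leave open whether a single equivalent instance of size $k^{O(1)}$ can be computed in $k^{O(1)}(n+m)$ time.

\paragraph{Proof Sketch.}
The dual solution turns the input into a 2-CNF in which at most $2k$ clauses may be violated.
We compute an approximate solution and negate variables so that it becomes the all-false assignment.
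The formula then consists of a few positive clauses, a directed graph $D$ of implications, and some negative clauses.

We maintain a subformula with all positive clauses, a few negative clauses, and a few paths of $D$.
We compress it by Theorem~\ref{thm:compress} and pass it to the solver.
One flow computation in $D$ then either yields an optimal solution of the whole formula, or finds paths or a negative clause to add.
The number of added clauses is bounded by linear algebra.
Each addition of paths strictly shrinks a prime ideal in a polynomial ring with $k^{O(1)}$ variables.
Hence there are only $k^{O(1)}$ rounds.

For Theorem~\ref{thm:compress} we give two algorithms.
The first recursively splits the network along small cuts, and takes $(pb)^{O(1)}m\log m$ time.
The second learns all terminal cut values from $b^{O(1)}$ well-chosen flows, and takes $b^{O(1)}m+2^{b^{O(1)}}$ time.
Whatever $m$ is, one of these bounds is $(pb)^{O(1)}m$.

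\paragraph{Related Work:}
Kratsch and Wahlstr\"om~\cite{KW} gave randomized polynomial kernels for our problems by means of their cut-covering lemma.
Koana and Kumabe~\cite{KK} recently derandomized the lemma.
These algorithms take superlinear time, and we apply the lemma only to small graphs.
He, Li and Wahlstr\"om~\cite{HLW} gave a randomized near-linear-time version for acyclic graphs.
Small networks that preserve terminal cuts were introduced by Hagerup~et~al.~\cite{HKNR}.
Iwata~\cite{Iwata} separated the exponential term from the input size for \textsf{Feedback Vertex Set}, by a linear-time kernel.

A refutation of the Exponential Time Hypothesis has recently been announced~\cite{ETH}, and subexponential parameterized algorithms are being derived from such results~\cite{After}.
We use none of this work.
Corollary~\ref{cor:transfer} places no restriction on $f$, so any improvement on~\cite{LNRRS}, subexponential or not, carries over to linear time.

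Several steps of our proof adapt known ideas.
Lemma~\ref{lem:clauses} is an ordered form of the argument for \textsf{Digraph Pair Cut} in~\cite{KW}; ordered arguments of this kind also appear in~\cite{HLW}.
The recursion in Lemma~\ref{lem:nlogn} follows the recursive understanding technique~\cite{KT,CCHPP}.
Lemma~\ref{lem:lower} combines the layer counting of Even and Tarjan~\cite{ET} with the replacement of many small pieces at once, as in~\cite{FLMS}.
Lemma~\ref{lem:learn} is an $\varepsilon$-net argument~\cite{HW}.
The approximation in Appendix~\ref{sec:approx} is modeled on the separators of~\cite{RS}, and the reductions in Appendix~\ref{sec:reduction} are variants of those in~\cite{KW,RRS}.

\paragraph{Organization:}
Section~\ref{sec:preliminaries} contains definitions and known tools.
In Section~\ref{sec:turing}, we build the Turing kernel for formulas, assuming Theorem~\ref{thm:compress}, which we prove in Section~\ref{sec:compress}.
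Appendix~\ref{sec:approx} gives the approximation algorithm.
Appendix~\ref{sec:reduction} translates between graphs and formulas, and completes the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:transfer}.

\section{Preliminaries}\label{sec:preliminaries}
We use the word RAM and assume that each weight fits in $O(1)$ words.
A bound $x^{O(1)}$ stands for $(x+2)^{O(1)}$.
Directed graphs may have parallel edges, and loops are discarded.
Paths are simple.
For a vertex set $X$, let $\delta^+(X)$ be the set of edges leaving $X$.
Let $d^+(X)$ and $d^-(X)$ be the numbers of edges leaving and entering $X$, and put $d(X)=d^+(X)+d^-(X)$.

\paragraph{Networks.}
A \emph{network} $H$ is a directed graph $(V,E)$ with a set $I$ of \emph{input ports} and a set $J$ of \emph{output ports}.
Each port is attached to a vertex, and a vertex may have several ports.
The \emph{size} of $H$ is $|E|$.
Isolated vertices without ports play no role and are discarded when convenient.
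For a set $A$ of ports, $A(X)$ is the number of its members attached to vertices of $X$.

A \emph{demand} is a pair $\sigma=(A,B)$ with $A\subseteq I$ and $B\subseteq J$.
We define
\[
c_\sigma(X)=d^+(X)+A(V\setminus X)+B(X),\qquad \lambda_H(\sigma)=\min_{X\subseteq V}c_\sigma(X),
\]
and call a minimizer a \emph{minimum cut} of $\sigma$.
The function $c_\sigma$ is submodular.
By Menger's theorem, $\lambda_H(\sigma)$ is the maximum number of paths from $A$ to $B$ that share no edge and no port.
If there are $b$ ports, then $\lambda_H(\sigma)\le b$, and at most $b$ augmentations give such paths and a minimum cut.
Networks $H$ and $H'$ with the same ports are \emph{equivalent} if $\lambda_H=\lambda_{H'}$.

For $U\subseteq V$, the \emph{piece} $H\langle U\rangle$ is the subgraph induced by $U$, with the ports attached to $U$, a new input port for each edge entering $U$, and a new output port for each edge leaving $U$.
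A demand $\sigma$ of $H$ and a set $Y\subseteq V\setminus U$ induce a demand $\sigma_Y$ of the piece.
It consists of the ports of $\sigma$ in $U$, the ports of edges from $Y$, and the ports of edges to $V\setminus(U\cup Y)$.
For all $X\subseteq U$,
\begin{equation}\label{eq:piece}
c_\sigma(Y\cup X)=c_{\sigma_Y}(X)+\gamma_\sigma(Y),
\end{equation}
where $\gamma_\sigma(Y)$ counts only edges and ports outside $U$.
Hence replacing a piece by an equivalent network does not change $\lambda_H$.

A \emph{quotient} of $H$ is obtained by partitioning $V$ and identifying each class to one vertex.
A set $X$ \emph{survives} if it is a union of classes.
It then keeps its values of $d^+$, $d^-$ and $c_\sigma$.

A network is \emph{$p$-balanced} if every $X\subseteq V$ satisfies
\[
d(X)\le p\bigl(\min\{d^+(X),d^-(X)\}+I(X)+J(X)+1\bigr).
\]
Quotients inherit this property.
So do pieces, because each lost edge becomes a port.
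The numbers of times a path enters and leaves $X$ differ by at most one.
Thus a network whose edges are covered by $p$ paths satisfies $d^-(X)\le p(d^+(X)+1)$ and $d^+(X)\le p(d^-(X)+1)$, and is $(p+1)$-balanced.

The \emph{line graph} of $H$ is the directed graph on $I\cup E\cup J$ with an edge from $e\in I\cup E$ to $e'\in E\cup J$ whenever $e$ ends where $e'$ starts.
Here an input port ends, and an output port starts, at its vertex.
The maximum number of vertex-disjoint paths from $A$ to $B$ in the line graph is $\lambda_H(A,B)$.

We use the following deterministic form of the cut-covering lemma of~\cite{KW}.
In it, an $(A,B)$-separator is a vertex set, possibly intersecting $A\cup B$, that meets every path from $A$ to $B$.

\begin{lemma}[{\cite[Theorem~1.2]{KK}}]\label{lem:KK}
Given a directed graph and disjoint vertex sets $I$ and $J$, one can compute in deterministic polynomial time a set of $O((|I|+|J|)^3)$ vertices that contains a minimum $(A,B)$-separator for all $A\subseteq I$ and $B\subseteq J$.
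\end{lemma}

For $Z\subseteq E$, we define a network $H|Z$ with the same ports as $H$.
Its vertices are the ends of the edges of $Z$ and the vertices with ports.
It has the edges of $Z$, and $b+1$ parallel edges $(u,v)$ whenever $v$ is reachable from $u$ in $H-Z$.
It can be built with $2|Z|+b$ graph searches, and
\begin{equation}\label{eq:torso}
\lambda_{H|Z}(\sigma)=\min\{c_\sigma(X)\mid X\subseteq V,\ \delta^+(X)\subseteq Z\}\ \ge\ \lambda_H(\sigma).
\end{equation}
Indeed, each such $X$ restricts to a cut of $H|Z$ of the same cost.
Conversely, no bundle of $b+1$ edges leaves a minimum cut of $H|Z$, so the set reachable from this cut in $H-Z$ has the same cost.

\begin{lemma}\label{lem:small}
Given a network $H$ with $b$ ports, we can compute in polynomial time a set $Z$ of $O(b^3)$ edges such that every demand has a minimum cut $X$ with $\delta^+(X)\subseteq Z$.
Consequently, $H|Z$ is equivalent to $H$ and has size $O(b^7)$.
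\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:KK} to the line graph, and let $Z$ consist of the edges of $H$ in the resulting set.
For $\sigma=(A,B)$, that set contains an $(A,B)$-separator $C$ with $|C|=\lambda_H(\sigma)$.
Let $X$ be the set of vertices reachable from the ports in $A\setminus C$ without using edges of $C$.
Every edge and port counted by $c_\sigma(X)$ belongs to $C$, so $X$ is as required.
\end{proof}

We also need the classical algebraic description of disjoint paths.
It is used only in the analysis.

\begin{lemma}[cf.~\cite{IP,Mason}]\label{lem:rank}
Consider a directed graph on a vertex set $\Omega$, without parallel edges.
Let $W$ be the $\Omega\times\Omega$ matrix with a distinct indeterminate for each edge and zeros elsewhere, and let $M=(1-W)^{-1}=\sum_{j\ge0}W^j$.
Then $\rank M[A,B]$ is the maximum number of vertex-disjoint paths from $A$ to $B$.
\end{lemma}
\begin{proof}
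It suffices to decide when a minor vanishes, so let $|A|=|B|$.
By Jacobi's identity, $\det M[A,B]=\pm\det\bigl((1-W)[\Omega\setminus B,\Omega\setminus A]\bigr)/\det(1-W)$.
The nonzero terms of the numerator correspond to vertex-disjoint collections of $|A|$ paths from $A$ to $B$ and some cycles.
Distinct collections give distinct monomials, so nothing cancels.
\end{proof}

\paragraph{Formulas.}
A \emph{formula} $F$ is a multiset of $|F|$ clauses, each with one literal or with two literals on distinct variables.
We extend a point $x\in[0,1]^V$ to literals by $x(\bar v)=1-x(v)$, and set
\[
\cost_F(x)=\sum_{C\in F}\max\Bigl\{0,\,1-\sum_{a\in C}x(a)\Bigr\}.
\]
Its minima over $\{0,1\}^V$ and $[0,1]^V$ are $\opt(F)$ and $\lp(F)$.
Thus $\opt(F)$ is the least number of violated clauses.

The \emph{implication graph} has as vertices the literals and two constants $\top$ and $\bot=\bar\top$.
A clause $(a\vee a')$ gives the edges $(\bar a,a')$ and $(\bar a',a)$, where a unit clause $(a)$ is read as $(a\vee\bot)$.
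For a vertex set $X$, let $X^*=\{a\mid\bar a\notin X\}$.
By the symmetry of the edges, $d^+(X^*)=d^+(X)$.

\begin{lemma}\label{lem:lp}
The maximum number of edge-disjoint paths from $\top$ to $\bot$ is $2\,\lp(F)$.
Moreover, $\lp(F)$ is attained at a half-integral point.
\end{lemma}
\begin{proof}
With $x(\top)=1$ and $x(\bot)=0$, the value $2\,\cost_F(x)$ is the sum of $\max\{0,x(a)-x(a')\}$ over all edges $(a,a')$.
Each path from $\top$ to $\bot$ contributes at least one.
Conversely, let $X$ be a minimum cut from $\top$ to $\bot$, and let $x$ be the average of the indicator vectors of $X$ and $X^*$.
Then $x(\bar a)=1-x(a)$ and $x(\top)=1$, and convexity gives $2\,\cost_F(x)\le d^+(X)$.
\end{proof}

\section{A Linear-Time Turing Kernel for \ASAT}\label{sec:turing}
To \emph{solve} $(F,K)$ means to output an optimal assignment if $\opt(F)\le K$, and to report that $\opt(F)>K$ otherwise.
This section proves the following form of Theorem~\ref{thm:main}.
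The inequality on LP values is what will keep the parameter of \VCLP from growing.

\begin{theorem}\label{thm:formula}
For a nonempty formula $F$ and an integer $K\ge0$, we can solve $(F,K)$ using $K^{O(1)}|F|$ time and $K^{O(1)}$ calls to a solver.
Each call is on an instance $(F',K)$ with $|F'|=K^{O(1)}$ and $\lp(F')\ge\lp(F)$.
\end{theorem}

After a preprocess, the algorithm maintains a subformula of $F$ and works in rounds of three parts.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(I)] Compress the subformula and solve it.
\item[(II)] If the solution relies on a cut that is more expensive in $F$, add paths that show this.
\item[(III)] Otherwise extend the solution to all variables, and either output it or add a violated clause.
\end{itemize}

\paragraph{Preprocess:}
We start from an approximate solution.
The next lemma is proved in Appendix~\ref{sec:approx}.

\begin{lemma}\label{lem:approx}
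In $O((K+1)^2|F|)$ time, we can either find an assignment that violates at most $4K^2$ clauses or conclude that $\opt(F)>K$.
\end{lemma}

By negating variables, we may assume that this assignment is all-false.
A clause is then \emph{positive} if it has the form $(u)$ or $(u\vee v)$, \emph{negative} if it has the form $(\bar u)$ or $(\bar u\vee\bar v)$, and an \emph{implication} if it has the form $(\bar u\vee v)$.
There are at most $4K^2$ positive clauses.
Let $S$ be the set of their variables.
Let $D$ be the directed graph on the variable set $V$ with an edge $(u,v)$ for each implication $(\bar u\vee v)$.
We identify an assignment with its set $R$ of true variables.
It violates exactly $d_D^+(R)$ implications.

For a subgraph $H$ of $D$ and a collection $\calN$ of negative clauses of $F$, let $F[H,\calN]$ consist of all positive clauses, the implications in $H$, and $\calN$.

\begin{lemma}\label{lem:init}
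In $O((K+1)|F|)$ time, we can either conclude that $\opt(F)>K$, or find a union $H$ of $O(K^2)$ paths of $D$ and a collection $\calN$ of $O(K^2)$ negative clauses with $\lp(F[H,\calN])=\lp(F)$.
\end{lemma}
\begin{proof}
Search for edge-disjoint paths from $\top$ to $\bot$ in the implication graph.
If there are $2K+1$ of them, then $\opt(F)\ge\lp(F)>K$.
Otherwise take a maximum family, and let $H$ and $\calN$ consist of the implications and negative clauses that it uses.
The LP value is preserved by Lemma~\ref{lem:lp}.

Let $X$ consist of $\top$ and the negated variables.
The edges leaving $X$ are the at most $8K^2$ edges of positive clauses.
The edges entering $X$ are those of negative clauses with two literals.
The paths start in $X$, so together they enter $X$ at most $8K^2$ times.
An edge of a negative unit clause can only be the first or last edge of a path.
Hence the paths have $O(K^2)$ edges that do not come from implications.
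Removing these edges leaves $O(K^2)$ subpaths, each of which is a path of $D$, possibly negated and reversed.
\end{proof}

We start with these $H$ and $\calN$.
Both will only grow, so $\lp(F[H,\calN])=\lp(F)$ holds throughout.
Let $T$ denote the set of variables that are in $S$ or occur in the current $\calN$.

\paragraph{Part (I):}
For $Y\subseteq T$, let $\kappa_H(Y)=\min\{d_H^+(R)\mid R\cap T=Y\}$.
Suppose that $H$ is a union of $p$ paths, and regard it as a network without ports.
The piece $H\langle V\setminus T\rangle$ is $(p+1)$-balanced and has at most $2p|T|$ ports.
We replace it using Theorem~\ref{thm:compress}.
This gives a directed graph $H'$ on $T$ and some other vertices, with $(p|T|)^{O(1)}$ edges.
By~\eqref{eq:piece}, $\kappa_{H'}=\kappa_H$.
Let $F'$ consist of the positive clauses, $\calN$, and an implication for each edge of $H'$.

\begin{lemma}\label{lem:query}
We have $\opt(F')\le\opt(F)$ and $\lp(F')\ge\lp(F)$.
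\end{lemma}
\begin{proof}
The positive clauses and $\calN$ involve only $T$.
Hence $\opt(F')=\opt(F[H,\calN])\le\opt(F)$.

Let $x'$ be a half-integral point attaining $\lp(F')$.
Put $Y_1=\{v\in T\mid x'(v)=1\}$ and $Y_2=\{v\in T\mid x'(v)\ge\frac12\}$.
The implications of $F'$ contribute at least $\frac12(\kappa_H(Y_1)+\kappa_H(Y_2))$ to the cost of $x'$.
Choose $R_i$ attaining $\kappa_H(Y_i)$, and let $x$ be the average of the indicator vectors of $R_1$ and $R_2$.
Then $x$ agrees with $x'$ on $T$, and by convexity the implications of $H$ contribute at most $\frac12(\kappa_H(Y_1)+\kappa_H(Y_2))$ to its cost.
Thus $\lp(F')\ge\lp(F[H,\calN])=\lp(F)$.
\end{proof}

We call the solver on $(F',K)$.
If $\opt(F')>K$, we report that $\opt(F)>K$.
Otherwise, let $R'$ be the optimal assignment it returns, and put
\[
A=R'\cap S,\qquad B=T\setminus R'.
\]

\paragraph{Part (II):}
Let $\mu_H(A,B)=\min\{d_H^+(R)\mid A\subseteq R\subseteq V\setminus B\}$, and define $\mu_D$ in the same way.
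For intersecting sets these values are $\infty$.
For our $A$ and $B$,
\begin{equation}\label{eq:mu}
\mu_H(A,B)\le\kappa_H(R'\cap T)\le d^+_{H'}(R')\le K.
\end{equation}
We compute $\mu_H(A,B)$, and $\min\{K+1,\mu_D(A,B)\}$ edge-disjoint paths from $A$ to $B$ in $D$.
If there are more than $\mu_H(A,B)$ paths, we add them to $H$ and begin a new round.

\paragraph{Part (III):}
Otherwise $\mu_D(A,B)=\mu_H(A,B)$.
Let $R$ be the inclusion-minimal set attaining $\mu_D(A,B)$.
It is the set reachable from $A$ in the residual graph.

\begin{lemma}\label{lem:extend}
The assignment $R$ violates at most $\opt(F')$ clauses of $F[D,\calN]$.
\end{lemma}
\begin{proof}
Since $S\setminus A\subseteq B$, we have $R\cap S=R'\cap S$, so $R$ and $R'$ violate the same positive clauses.
Since $R\cap T\subseteq R'$, each clause of $\calN$ violated by $R$ is violated by $R'$.
Finally, $d_D^+(R)\le d_{H'}^+(R')$ by~\eqref{eq:mu}.
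\end{proof}

If $R$ violates no negative clause outside $\calN$, it is optimal for $F$ by Lemmas~\ref{lem:query} and~\ref{lem:extend}, and we output it.
Otherwise we add one such clause to $\calN$ and begin a new round.

\paragraph{The Number of Rounds:}
For the analysis, attach $K+1$ input ports to every vertex of $S$, and $K+1$ output ports to every vertex of $V$.
Let $r=(K+1)|S|$.
For a subgraph $H$ of $D$, apply Lemma~\ref{lem:rank} to the line graph of $H$ with these ports.
Let $M_H$ be the submatrix whose $r$ rows are the input ports and whose columns are the output ports.
Its entries are formal power series over $\mathbb{Q}$, and we take ranks over their field of fractions $\mathbb{F}$.

For any $A\subseteq S$ and $B\subseteq V$, write $M_H[A,B]$ for the submatrix on the input ports at $A$ and the output ports at $B$.
A cut of cost at most $K$ for this demand must contain $A$ and avoid $B$.
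Therefore
\begin{equation}\label{eq:rank}
\min\{K+1,\rank M_H[A,B]\}=\min\{K+1,\mu_H(A,B)\}.
\end{equation}

\begin{lemma}\label{lem:clauses}
Part (III) adds at most $(K+1)r^2$ clauses in total.
\end{lemma}
\begin{proof}
Let $\phi(v)\in\mathbb{F}^r$ be the column of $M_D$ for the first output port at $v$.
Consider a set $R$ computed in Part (III), and let $v\in R$.
We claim that some linear functional is nonzero on $\phi(v)$ and zero on $\phi(u)$ for all $u\notin R$.

Since $R$ is an inclusion-minimal minimum cut,
\[
\mu_D\bigl(A,(V\setminus R)\cup\{v\}\bigr)>\mu_D(A,V\setminus R)=d^+_D(R),
\]
and $d^+_D(R)\le K$.
By~\eqref{eq:rank}, the column of some output port at $v$ increases the rank of $M_D[A,V\setminus R]$.
The output ports at $v$ are interchangeable in the line graph, so by Lemma~\ref{lem:rank} the first one does.
This proves the claim.

Let $C_1,\dots,C_t$ be the added clauses in order, and let $R_1,\dots,R_t$ be the corresponding assignments.
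By Lemma~\ref{lem:extend}, $R_j$ violates at most $K$ of $C_1,\dots,C_{j-1}$.
Repeatedly select the largest remaining index $j$, and discard the indices $i<j$ for which $R_j$ violates $C_i$.
At least $t/(K+1)$ indices are selected.

Write $C_j=(\bar u_j\vee\bar v_j)$, with $u_j=v_j$ for a unit clause, and put $\tau_j=\phi(u_j)\otimes\phi(v_j)$.
Fix a selected $j$.
Both $u_j$ and $v_j$ lie in $R_j$, so the claim gives a functional for each.
Their tensor product is nonzero on $\tau_j$.
It is zero on $\tau_i$ for every selected $i<j$, because $u_i$ or $v_i$ lies outside $R_j$.
Hence the selected tensors are linearly independent in a space of dimension $r^2$.
\end{proof}

Thus $T$ always stays inside a fixed set $\widehat T$ of size $K^{O(1)}$.

\begin{lemma}\label{lem:paths}
Part (II) adds paths in at most $r(K+1)|\widehat T|$ rounds.
\end{lemma}
\begin{proof}
Let $\mathbb{Q}[y]$ be the polynomial ring with one variable for each of the $r(K+1)|\widehat T|$ entries of $M_H[S,\widehat T]$.
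Let $\mathfrak{p}_H$ be the ideal of polynomials that vanish on these entries.
It is the kernel of a homomorphism into a power series ring over $\mathbb{Q}$, which is an integral domain.
Hence $\mathfrak{p}_H$ is prime.

Suppose that a round enlarges $H$ to $H_1$.
Setting to zero the indeterminates that involve new edges is a ring homomorphism that maps $M_{H_1}$ to $M_H$.
Thus $\mathfrak{p}_{H_1}\subseteq\mathfrak{p}_H$.
In this round, $\rho=\mu_H(A,B)$ is at most $K$, and $\mu_{H_1}(A,B)>\rho$.
By~\eqref{eq:rank}, some minor of order $\rho+1$ vanishes in $M_H[A,B]$ but not in $M_{H_1}[A,B]$.
As $B\subseteq\widehat T$, the inclusion of ideals is strict.

The Krull dimension of a polynomial ring over a field is its number of variables.
This number therefore bounds the number of strict inclusions in a chain of prime ideals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
We have seen that every answer is correct, and that every call satisfies $\lp(F')\ge\lp(F)$.
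By Lemmas~\ref{lem:clauses} and~\ref{lem:paths}, there are $K^{O(1)}$ rounds.
A round adds one clause or at most $K+1$ paths.
Hence $p$, $|T|$ and $|F'|$ remain $K^{O(1)}$, and each round takes $K^{O(1)}|F|$ time apart from its call to the solver.
\end{proof}

\section{Linear-Time Compression of Balanced Networks}\label{sec:compress}
In this section, we prove Theorem~\ref{thm:compress}.
We may assume that $b\ge1$ and $m\ge2$.
We give two algorithms and then choose between them.

\paragraph{The First Algorithm:}
This algorithm uses only quotients, so that all its networks remain balanced.
We therefore need the following variant of Lemma~\ref{lem:small}.

\begin{lemma}\label{lem:quotient}
Given a $p$-balanced network $H$ with $b$ ports, we can compute an equivalent quotient of size $(pb)^{O(1)}$ in polynomial time.
\end{lemma}
\begin{proof}
Take $Z$ from Lemma~\ref{lem:small}.
Call a vertex a \emph{root} if it has an input port or is the head of an edge of $Z$.
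For a root $v$, let $X_v$ be the set reachable from $v$ in $H-Z$.
Identify vertices that belong to exactly the same sets $X_v$.
Every remaining edge enters or leaves some $X_v$.
Since $d^+(X_v)\le|Z|$, balance shows that at most $(|Z|+b)\,p\,(|Z|+b+1)$ edges remain.

Let $X$ be a minimum cut of a demand with $\delta^+(X)\subseteq Z$.
Let $X'$ be the union of the sets $X_v$ over the roots $v\in X$.
Then $X'\subseteq X$, and the two sets contain the same roots.
An edge leaving $X'$ belongs to $Z$, so its head is a root and it also leaves $X$.
Moreover, $X'$ has the same input ports as $X$ and no additional output ports.
Hence $X'$ is a minimum cut, and it survives.
\end{proof}

\begin{lemma}\label{lem:nlogn}
Given a $p$-balanced network with $b$ ports and size $m$, we can compute an equivalent network of size $(pb)^{O(1)}$ in $(pb)^{O(1)}m\log m$ time.
\end{lemma}
\begin{proof}
Fix $q=p(2b+1)$.
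Call a demand of any network \emph{narrow} if all its minimum cuts $X$ satisfy $d(X)\le q$.
In the given network every demand is narrow, by balance and because $d^+(X)\le b$.
Call a quotient \emph{faithful} if every narrow demand has a minimum cut that survives.
In a faithful quotient such a demand keeps its value and remains narrow, so a faithful quotient of a faithful quotient is faithful.

Replacing a piece $H\langle U\rangle$ by a faithful quotient gives a faithful quotient of $H$.
To see this, let $X$ be a minimum cut of a narrow demand $\sigma$, and let $Y=X\setminus U$.
By~\eqref{eq:piece}, every minimum cut $X'$ of $\sigma_Y$ gives a minimum cut $Y\cup X'$ of $\sigma$.
Thus $\sigma_Y$ is narrow, and one of these cuts survives.

Let $s=q^{O(1)}$ be the size bound of Lemma~\ref{lem:quotient} for $2q$ ports.
We give a recursive procedure that takes a $p$-balanced network $H$ with at most $2q$ ports and returns a faithful quotient of size at most $s$.

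First, contract and discard the weakly connected components without ports.
Let $m$ now denote the size of $H$, and let $\ell=\lfloor m/(160q^2)\rfloor$.
If $\ell<2s$, apply Lemma~\ref{lem:quotient} and return.

Otherwise, in each of the at most $2q$ components, take a closed walk that ignores directions and traverses every edge twice.
Cut each walk into \emph{segments} of $2\ell$ steps, except that its last segment may be shorter.
A segment of $2\ell$ steps is \emph{full}, and has at least $\ell$ distinct edges.
There are $O(q^2)$ segments, and at most $2q$ of them are not full.
For any vertex set $X$, at most $2d(X)$ segments have vertices both inside and outside $X$.
Let $\nu(X)$ be the number of segments whose first vertex lies in $X$.

For each pair of full segments, we test whether some set $U$ with $d(U)\le q$ contains one and avoids the other.
Each test is an undirected flow computation with at most $q+1$ augmentations.

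\emph{Case 1: such a set $U$ exists.}
Replacing $U$ by its complement if necessary, we may assume that it has at most $q$ ports.
Then $H\langle U\rangle$ has at most $2q$ ports, and its size $m_U$ satisfies $\ell\le m_U\le m-\ell$.
We call the procedure on $H\langle U\rangle$ and substitute the result into $H$.
We then call the procedure on the resulting network, whose size is at most $m-m_U+s$.

\emph{Case 2: no such set exists.}
Let $g(X)=d^+(X)+I(V\setminus X)$, and let $P$ minimize $5q\,g(X)+\nu(X)$.
The empty set shows that the minimum is at most $10q^2$, so $P$ is found by a flow computation with at most $10q^2$ augmentations.
Define $Q$ in the same way after reversing all edges and exchanging inputs with outputs.
We identify all vertices outside $P\cup Q$, and call the procedure on this quotient.

We check that the quotient is faithful.
Let $X$ be a minimum cut of a narrow demand $\sigma=(A,B)$.
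Since we are in Case~2, one of $X$ and $V\setminus X$ contains no full segment.
Suppose first that $X$ contains none.
Then $\nu(X)\le2d(X)+2q\le4q$.
The choice of $P$ gives
\[
5q\bigl(g(P)-g(P\cup X)\bigr)\le\nu(P\cup X)-\nu(P)\le4q.
\]
As $g$ is integral, $g(P\cup X)\ge g(P)$.
By submodularity, $g(P\cap X)\le g(X)$.
The difference
\[
c_\sigma(X')-g(X')=B(X')-(I\setminus A)(V\setminus X')
\]
does not increase when $X'$ shrinks.
Hence $P\cap X$ is a minimum cut of $\sigma$, and it survives.
If instead $V\setminus X$ contains no full segment, the same argument in the reversed network gives a minimum cut whose complement lies in $Q$.
That cut also survives.

Next we bound the size of the quotient.
We have $\nu(P)\le10q^2$ and $d^+(P)\le2q$, so $d(P)\le p(4q+1)\le5q^2$ by balance.
Thus at most $\nu(P)+2d(P)\le20q^2$ segments meet $P$, and likewise for $Q$.
Every remaining edge lies on one of these segments.
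The size is therefore at most $40q^2\cdot2\ell\le m/2$.

\emph{Running time.}
Apart from recursion, a call on a network of size $m$ takes $q^{O(1)}(m+1)$ time.
Since $\ell\ge2s$, each recursive call has size at most $m-\ell/2$, so the recursion has depth $O(q^2\log m)$.
Give a call of size $m$ the weight $\max\{0,m-s\}$.
In both cases, the weights of the recursive calls sum to at most the weight of their parent.
A call of size at least $2s$ has size at most twice its weight, and smaller calls can be charged to their parents.
Hence each level of the recursion takes time $q^{O(1)}$ times the original size.
\end{proof}

\paragraph{The Second Algorithm:}
This algorithm works for arbitrary networks.
Its main step builds a small network that is exact on a few prescribed demands and never overestimates the others.

\begin{lemma}\label{lem:lower}
Given a network $H$ with $b$ ports and size $m$, and $t\ge1$ demands, we can compute in $(bt)^{O(1)}m$ time a network $H^-$ of size $(bt)^{O(1)}$ such that $\lambda_{H^-}\le\lambda_H$, with equality on the given demands.
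\end{lemma}
\begin{proof}
We use two operations: deleting edges that are not used by maximum flows for the given demands, and replacing pieces by equivalent networks.
Both preserve the required relation to $H$.
Put $p=bt$ and $q=(p+1)(4p+2b+1)$.
Let $s$ be the size bound of Lemma~\ref{lem:small} for $2q+b$ ports, and put $\theta=8p(s+2)$.
We repeat the following step.

Compute a maximum family of paths for each given demand, and delete all edges on none of the paths.
The network is now covered by $p$ paths, so it is $(p+1)$-balanced.
Let $m$ be its size, and stop if $m<\theta$.
Otherwise, compute the $t$ maximum flows again from scratch, always using a shortest augmenting path.
There are at most $p$ augmentations in total.
If each augmenting path has at most $m/(2p)$ edges, the new flows use at most $m/2$ edges.
We delete the other edges, which ends the step.

Otherwise, at some moment a shortest augmenting path has $h>m/(2p)$ edges.
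In the residual graph at that moment, measure distances from the vertices that have an unused input port of the demand.
For $0\le i<h$, let $X_i$ be the set of vertices at distance at most $i$.
Let $a_i\ge1$ be the number of edges, in either direction, between the layers at distances $i$ and $i+1$.

An edge that leaves $X_i$ without flow, or enters $X_i$ with flow, gives a residual edge leaving $X_i$.
It is therefore counted by $a_i$.
The net flow on edges out of $X_i$ is at most $b$, so $d^+(X_i)\le a_i+b$.
Since $\sum_ia_i\le m<2ph$, more than $h/2>m/(4p)$ indices satisfy $a_i\le4p$.
For these indices, $d(X_i)\le q$ by balance.

Take every $(s+2)$-th such index, starting with the first, and call the chosen indices $i_1<i_2<\cdots$.
The sets $U_j=X_{i_{j+1}}\setminus X_{i_j}$ are disjoint, and there are at least $2m/\theta-1\ge m/\theta$ of them.
The piece on $U_j$ has at most $2q+b$ ports.
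It contains at least $s+2$ consecutive layers, so its size exceeds $s$.
At least half of these pieces have size at most $2\theta$.
We replace each piece of size at most $2\theta$ using Lemma~\ref{lem:small}, in $\theta^{O(1)}$ time per piece.
This removes at least $m/(2\theta)$ edges and ends the step.

A step takes time $(bt)^{O(1)}$ times the size at its start.
Every step but the last multiplies the size by at most $1-1/(2\theta)$.
Summing the geometric series gives the running time.
\end{proof}

\begin{lemma}\label{lem:learn}
Given a network $H$ with $b$ ports and size $m$, we can compute an equivalent network of size $O(b^7)$ in $b^{O(1)}m+2^{b^{O(1)}}$ time.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the set of functions $\lambda_{H'}$, where $H'$ ranges over all networks with the same ports as $H$.
By Lemma~\ref{lem:small}, each of these functions is realized by a network of size $O(b^7)$.
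Hence we can list $\Lambda$, with such a network for each member, in $2^{b^{O(1)}}$ time.
It remains to determine $\lambda_H$.

Let $\Sigma$ be the set of demands whose value is still unknown.
Initially $|\Sigma|=2^b$.
Call a pair of functions in $\Lambda$ \emph{far} if they differ on more than half of $\Sigma$.
By averaging, for any nonempty collection of far pairs, some demand distinguishes more than half of them.
Choosing demands greedily, we find in $2^{b^{O(1)}}$ time a nonempty set $\Sigma_0$ of at most $2\log_2|\Lambda|+1=b^{O(1)}$ demands that distinguishes every far pair.

Apply Lemma~\ref{lem:lower} to $\Sigma_0$ to obtain $H^-$.
Also compute a minimum cut in $H$ for each demand in $\Sigma_0$.
Let $Z$ be the set of the at most $b|\Sigma_0|$ edges leaving these cuts, and put $H^+=H|Z$.
This takes $b^{O(1)}m$ time.
By~\eqref{eq:torso},
\[
\lambda_{H^-}\le\lambda_H\le\lambda_{H^+},
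\]
with equality throughout on $\Sigma_0$.
The two outer functions belong to $\Lambda$ and are not distinguished by $\Sigma_0$, so they agree on at least half of $\Sigma$.
Both networks have size $b^{O(1)}$, so we can evaluate them on all demands.
Wherever they agree, we learn $\lambda_H$.
Thus $|\Sigma|$ is at least halved, and $b+1$ repetitions determine $\lambda_H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compress}]
Fix a constant $c$ such that the additive term in Lemma~\ref{lem:learn} is $O(2^{b^c})$.
If $m\ge2^{b^c}$, that lemma takes $b^{O(1)}m$ time.
Otherwise $\log_2m<b^c$, so Lemma~\ref{lem:nlogn} takes $(pb)^{O(1)}m$ time, and we apply Lemma~\ref{lem:small} to its output.
\end{proof}

\section*{Appendix}
\appendix

\section{A Linear-Time Approximation for \ASAT}\label{sec:approx}
We prove Lemma~\ref{lem:approx}.
In this section only, we read a unit clause $(a)$ as $(a\vee a)$, so that the implication graph has no constants.
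We identify an assignment with its set $\alpha$ of true literals.
It violates $d^+(\alpha)/2$ clauses.
For a set $L$ of literals, let $\bar L$ be the set of their negations, and call $L$ \emph{consistent} if $L\cap\bar L=\emptyset$.

Let $a$ be a literal from which $\bar a$ is reachable.
The procedure $\textsc{Grow}(a)$ starts with $L=\{a\}$ and repeats the following.
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item Stop if $L$ is inconsistent or the maximum flow from $L$ to $\bar L$ exceeds $2K$.
\item Let $R$ be the inclusion-minimal minimum cut with $L\subseteq R$ and $R\cap\bar L=\emptyset$.
\item Choose an edge $(u,v)\in\delta^+(R)$, and set $L=R\cup\{v\}$.
\end{enumerate}
The edge in Step~3 exists because $a\in R$ and $\bar a\notin R$.
The procedure returns the at most $2K$ clauses that have an edge leaving the last $R$, or nothing if no $R$ was computed.

Each $R$ is consistent.
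Indeed, $R^*$ is a minimum cut for the same sources and sinks, so $R\subseteq R^*$.
By minimality, every literal of $R$ is reachable from the source set by a path inside $R$.
By induction, it is reachable from $a$ by such a path.

\begin{lemma}\label{lem:grow}
$\textsc{Grow}(a)$ runs in $O((K+1)|F|)$ time.
If $\opt(F)\le K$ and some optimal assignment contains $a$, then deleting the returned clauses decreases $\opt(F)$.
\end{lemma}
\begin{proof}
The set $L$ only grows, so the current flow remains feasible from one iteration to the next.
No residual edge leaves $R$, so after Step~3 we resume the search of the residual graph from $v$ alone.
The search restarts only after an augmentation, which happens at most $2K+1$ times.
To find edges for Step~3, we list the saturated edges met by the search, and drop those whose heads have been reached as we encounter them.
This proves the time bound.

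Let $\alpha\ni a$ be optimal.
Since $d^+(\alpha)\le2K$, the procedure cannot stop while $L\subseteq\alpha$.
Thus some $R$ is computed, and the final set $L=R\cup\{v\}$ is not contained in $\alpha$.
Following a path from $a$, we find an edge that leaves $\alpha$ and has its tail in $R$.
So $\alpha$ violates a clause that involves a variable of $R$.

Change $\alpha$ by making all literals of $R$ true.
A clause that involves a variable of $R$ either contains a literal of $R$ and is now satisfied, or has an edge leaving $R$ and is deleted.
The other clauses are unaffected.
Hence the number of violated clauses decreases.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
The standard linear-time algorithm for 2-SAT finds either a satisfying assignment or a literal $a$ in the same strongly connected component as $\bar a$.
In the latter case, we run $\textsc{Grow}(a)$ and $\textsc{Grow}(\bar a)$ on the current formula, and then delete the at most $4K$ returned clauses.
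If the optimum is at most $K$, this decreases it, by Lemma~\ref{lem:grow}.
So if the formula is still unsatisfiable after $K$ repetitions, the original optimum exceeds $K$.
Otherwise, a satisfying assignment of what remains violates at most $4K^2$ original clauses.
\end{proof}

\section{Linear-Time Reduction from \VCLP}\label{sec:reduction}
In this section, we derive Theorem~\ref{thm:main} from Theorem~\ref{thm:formula}.
Let $G=(V,E)$ have weights $w$.
A primal solution is a point $x\in[0,1]^V$ with $x_u+x_v\ge1$ for all $uv\in E$.
A dual solution is a vector $y\ge0$ on the edges whose \emph{load} $y(v)=\sum_{e\ni v}y_e$ is at most $w(v)$ at each vertex $v$.
For any such $x$ and $y$,
\begin{equation}\label{eq:slack}
\sum_vw(v)x_v-\sum_ey_e=\sum_v\bigl(w(v)-y(v)\bigr)x_v+\sum_{uv\in E}y_{uv}(x_u+x_v-1),
\end{equation}
and all terms on the right are non-negative.
We proceed in three parts: we round the dual solution, write the right side of~\eqref{eq:slack} as a formula, and turn small formulas back into graphs.

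\paragraph{Part (I).}
Let $y$ be the given half-integral optimal dual solution.

\begin{lemma}\label{lem:round}
In linear time, we can either conclude that $\gap(G)>k$ or find an integral dual solution $y'$ of value at least $\lp(G)-k$.
\end{lemma}
\begin{proof}
Consider each component of the graph formed by the edges on which $y$ is not an integer.
If it has vertices of odd degree, partition its edges into trails so that each such vertex is the end of exactly one trail and there are no other ends.
Along each trail, add $+\frac12,-\frac12,\dots$ alternately.
The value does not decrease.
Loads change only at vertices of odd degree, and by $\frac12$.
These loads were not integers, so they remain feasible.

If all degrees are even, add $-\frac12,+\frac12,\dots$ alternately along an Euler tour.
No load increases.
The value decreases only if the tour has odd length, and then by $\frac12$.

Let $h$ be the number of components with an odd tour.
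They are not bipartite, so every vertex cover contains both ends of an edge in each of them.
By~\eqref{eq:slack}, $\gap(G)\ge h/2$.
Thus either $\gap(G)>k$ follows, or the total loss $h/2$ is at most $k$.
\end{proof}

\paragraph{Part (II).}
Let $Y=\sum_ey'_e$ and $K=\lfloor\lp(G)+k\rfloor-Y$.
Then $0\le K\le2k$, and $\gap(G)\le k$ if and only if $\opt(G)\le Y+K$.
We build a formula $F$ on the variables $V$ from
\begin{itemize}
\setlength{\itemsep}{0pt}
\item $2K+1$ copies of $(u\vee v)$ for each edge $uv$,
\item $\min\{y'_{uv},2K+1\}$ copies of $(\bar u\vee\bar v)$ for each edge $uv$, and
\item $\min\{w(v)-y'(v),2K+1\}$ copies of $(\bar v)$ for each vertex $v$.
\end{itemize}

\begin{lemma}\label{lem:toformula}
We have $\gap(G)\le k$ if and only if $\opt(F)\le K$, and in that case every optimal assignment is a minimum-weight vertex cover.
Moreover, $\lp(F)\ge K-k$.
\end{lemma}
\begin{proof}
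By~\eqref{eq:slack}, every primal solution $x$ satisfies $\cost_F(x)\le\sum_vw(v)x_v-Y$.
Conversely, let $x\in[0,1]^V$ be half-integral with $\cost_F(x)\le K$.
A clause with $2K+1$ copies contributes either zero or at least $K+\frac12$, so it contributes zero.
Hence $x$ is a primal solution and $\cost_F(x)=\sum_vw(v)x_v-Y$.

For integral $x$, these two facts give the first statement.
The second statement is clear if $\lp(F)>K$.
Otherwise, take a half-integral point attaining $\lp(F)$ to get $\lp(F)\ge\lp(G)-Y\ge K-k$.
\end{proof}

\paragraph{Part (III).}
It remains to answer the calls made by the algorithm of Theorem~\ref{thm:formula}.

\begin{lemma}\label{lem:tograph}
Given a formula $F'$, we can construct in polynomial time an unweighted graph $G'$ with $\gap(G')=\opt(F')-\lp(F')$.
From a minimum vertex cover of $G'$, we can compute an optimal assignment of $F'$ in polynomial time.
\end{lemma}
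\begin{proof}
Let $N=|F'|$.
For each literal $a$, create a set $V_a$ of $N$ vertices, and join $V_a$ completely to $V_{\bar a}$.
For each occurrence of $a$ in a clause, create a vertex adjacent to all of $V_a$.
For each clause with two literals, join its two vertices.
Let $\beta$ be $N$ times the number of variables, plus the number of clauses with two literals.

Given a point $x$, assign the value $x(a)$ to all of $V_a$.
The cheapest feasible values on the vertices of a clause $(a\vee a')$ sum to $1+\max\{0,1-x(a)-x(a')\}$.
For a clause $(a)$, the cheapest value is $1-x(a)$.
This gives a primal solution of value $\beta+\cost_{F'}(x)$, which can be chosen integral if $x$ is.

Conversely, take any primal solution of $G'$.
Lower the values on each $V_a$ to their minimum $z_a$, which preserves feasibility.
For each variable $v$, lower $z_{\bar v}$ further to $1-z_v$, and raise the at most $N$ clause vertices adjacent to $V_{\bar v}$ by the same amount, capped at one.
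The solution remains feasible and its value does not increase.
So the original value is at least $\beta+\cost_{F'}(x)$ for the point $x(v)=z_v$, which is integral if the original solution is.
Therefore $\opt(G')=\beta+\opt(F')$ and $\lp(G')=\beta+\lp(F')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $G$ has an edge.
Parts (I) and (II) either show that $\gap(G)>k$, or produce $(F,K)$ with $K\le2k$ and $|F|=O((k+1)(n+m))$.
By Lemma~\ref{lem:toformula}, it suffices to solve $(F,K)$, which we do by Theorem~\ref{thm:formula}.

To answer a call $(F',K)$, we pass $(G',k)$ to the solver for \VCLP, where $G'$ is the graph of Lemma~\ref{lem:tograph}.
It has $k^{O(1)}$ vertices.
If $\gap(G')>k$, then
\[
\opt(F')>\lp(F')+k\ge\lp(F)+k\ge K.
\]
Otherwise we obtain an optimal assignment of $F'$, and compare its cost with $K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:transfer}]
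Each call in Theorem~\ref{thm:main} takes $f(k)k^{O(1)}$ time, which settles \VCLP.
For \ASAT, apply Theorem~\ref{thm:formula} with $K=k$, and answer the calls as above, using $\lp(F')\ge0$.

For \OCT, take two copies of the graph and join the two copies of each vertex.
The new edges form a perfect matching, which is an optimal dual solution of value $n$.
An independent set of the new graph is the same as a pair of disjoint independent sets of the original graph.
Hence the gap equals the minimum size of an odd cycle transversal.
The vertices with both copies in a minimum vertex cover form such a transversal.
\end{proof}

\end{document}
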